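\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newenvironment{parts}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Convergence of the Zassenhaus Formula\\ beyond Bounded Operators}
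\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The product expansions of Zassenhaus, Wilcox and Fer are known to
  converge for bounded operators of small norm. We prove that they
  converge in every graded Lie algebra whose bracket obeys a Cauchy
  estimate, a setting in which the Baker-Campbell-Hausdorff series
  diverges in general. This gives convergence for analytic vector
  fields, with constants independent of the dimension, and for quantum
  spin systems, with a radius independent of the number of spins. We
  then consider all expansions in which consecutive degrees are
  collected in one exponent. Such an expansion converges for all
  analytic data if and only if the blocks of degrees satisfy a Brjuno
  condition.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Intro}

There are two classical ways to express an evolution by iterated Lie
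brackets of its generators. The Baker-Campbell-Hausdorff (BCH) series
and the Magnus expansion write it as a single exponential. The
Zassenhaus formula \cite{magnus}
\begin{equation}
  \label{eq:Zassenhaus}
  \E^{t(X+Y)}
  =
  \E^{tX}\,\E^{tY}\,\E^{t^2C_2(X,Y)}\,\E^{t^3C_3(X,Y)}\cdots
\end{equation}
writes it as an infinite product, where $C_n$ is a Lie polynomial of
degree $n$. The expansions of Fer \cite{fer} and Wilcox \cite{wilcox}
do the same for time-dependent generators, and the factorization of
Dragt and Finn \cite{dragt.finn} does it for symplectic maps.

For elements of a Banach algebra, the convergence of
\eqref{eq:Zassenhaus} was proved by Suzuki \cite{suzuki}. The domain
was enlarged by Bayen \cite{bayen} and by Casas, Murua and Nadinic
\cite{casas.murua.nadinic}. The corresponding results for the Wilcox
and Fer expansions can be found in \cite{arnal.et.al,
bagnasacco.giovannetti}. All of them require the operator norms of the
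generators to be small.

This excludes two main areas in which the formulas are used. Vector
fields act on functions as unbounded operators. The Hamiltonian of a
spin system has a norm proportional to the number of spins, so that
the guaranteed radius of convergence tends to zero for large
systems. Recent work gives error bounds for truncations
\cite{arnal.casas.ruiz}, also for unbounded operators
\cite{bergold.iserles.kropielnicka}. As far as we know, it has
remained open whether the infinite product \eqref{eq:Zassenhaus}
converges in these two situations. There is reason for doubt, as the
BCH series does diverge for analytic vector fields, see
\cite{beauchard.leborgne.marbach} and Example~\ref{ex:Borderline}.

In this paper we answer the question affirmatively, and we locate the
exact border between the convergent products and the divergent single
exponential. What vector fields and spin systems have in common is
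that a bracket costs a factor proportional to its degree:

\begin{definition}[Cauchy Lie algebra]
  \label{def:Cauchy}
  A Cauchy Lie algebra is a real or complex graded Lie algebra
  $\g=\bigoplus_{n\ge1}\g_n$ with a norm on each $\g_n$ such that
  \begin{equation}
    \label{eq:Cauchy}
    \|[x,y]\|\le(m+n)\,\|x\|\,\|y\|
    \qquad\text{for all } x\in\g_m,\ y\in\g_n.
  \end{equation}
  It is called complete if every $\g_n$ is a Banach space.
\end{definition}

For $x=\sum_n x_n$ in $\hg=\prod_n\g_n$ we put
$|x|(r)=\sum_n\|x_n\|r^n\in[0,\infty]$. Let $G=\exp\hg$ be the formal
group, and let $\theta$ be the derivation which multiplies by $n$ in
degree $n$. We measure $g\in G$ by its logarithmic derivative rather
than by its logarithm:
\begin{equation}
  \label{eq:Phi}
  \delta g=(\theta g)g^{-1}\in\hg,
  \qquad
  \Phi_g(r)=|\theta^{-1}\delta g|(r)
  =\sum_{n\ge1}\frac{\|(\delta g)_n\|}{n}\,r^n.
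\end{equation}
We call $g$ \emph{analytic} if $\Phi_g(r)<\infty$ for some $r>0$. The
Wilcox exponents $W_n\in\g_n$ and the Fer exponents $F_j\in\hg$ of a
curve in $\g_1$ are recalled in Section~\ref{sec:Prelim}.

\begin{maintheorem}
  \label{main:Abstract}
  Let $\g$ be a Cauchy Lie algebra and $L>0$.
  \begin{parts}
  \item Write $g\in G$ as $g=\E^{C_1}\E^{C_2}\cdots$ with
    $C_n\in\g_n$. If $\Phi_g(r)<\infty$, then
    \[
      \sum_{n\ge1}\|C_n\|\big(r\E^{-\Phi_g(r)}\big)^n\le\Phi_g(r).
    \]
  \item If $X,Y\in\g_1$ and $\|X\|+\|Y\|\le L$, then
    \[
      \sum_{n\ge2}\|C_n(X,Y)\|\Big(\frac{2}{5L}\Big)^n\le\frac15.
    \]
  \item If $\g$ is complete and $A\colon[0,T]\to\g_1$ is piecewise
    continuous with $\int_0^T\|A(s)\|\,ds\le L$, then
    \[
      \sum_{n\ge1}\|W_n\|\Big(\frac{1}{4L}\Big)^n\le\log2
      \qquad\text{and}\qquad
      \sum_{j\ge0}|F_j|\Big(\frac{1}{90L}\Big)\le1.
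    \]
  \end{parts}
\end{maintheorem}

For an open subset $U\ne E$ of a complex Banach space $E$, let $U_s$
be the set of points at distance more than $s$ from $E\setminus U$. We
denote the time-one map of a vector field $X$ by $\Fl^X$. The strength
$|H|_{\mathrm{loc}}$ of an interaction $H$ is the largest total norm
of the terms acting on a single spin, see Section~\ref{subsec:Spins}.

\begin{maintheorem}
  \label{main:Applications}
  \leavevmode
  \begin{parts}
  \item Let $X,Y$ be holomorphic vector fields on $U$ with
    $\sup_U\|X\|+\sup_U\|Y\|\le M$. Let $s>0$ and $\tau=s/(7M)$. Then
    \[
      \Fl^{t(X+Y)}
      =\lim_{N\to\infty}
      \Fl^{t^NC_N}\circ\cdots\circ\Fl^{t^2C_2}\circ\Fl^{tY}\circ\Fl^{tX}
    \]
    uniformly on $U_{2s}$ and for $|t|\le\tau$. The error of the
    $N$-th term is at most $\frac{s}{13}(|t|/\tau)^{N+1}$.
  \item Let $X,Y$ be $k$-body interactions on any finite set of spins
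    with $|X|_{\mathrm{loc}}+|Y|_{\mathrm{loc}}\le J$. Then
    \eqref{eq:Zassenhaus} holds for their Hamiltonians, with
    convergence in operator norm, for all complex $t$ with
    $|t|\le1/(5kJ)$.
  \end{parts}
\end{maintheorem}

Finally, let $1=n_0<n_1<\cdots$ be integers. Every $g\in G$ has a
unique \emph{block expansion}
\begin{equation}
  \label{eq:Block}
  g=\E^{Z_0}\,\E^{Z_1}\,\E^{Z_2}\cdots
  \qquad\text{with}\qquad
  Z_j\in\bigoplus_{n_j\le n<n_{j+1}}\g_n.
\end{equation}
Blocks of length one give the expansions of Zassenhaus and Wilcox. The
longer the blocks are, the closer one is to the single exponential of
Magnus.

\begin{maintheorem}
  \label{main:Brjuno}
  The following statements are equivalent.
  \begin{parts}
  \item The blocks satisfy the Brjuno condition
    \begin{equation}
      \label{eq:Brjuno}
      \sum_{j\ge0}\frac{1}{n_j}\log\frac{n_{j+1}}{n_j}<\infty.
    \end{equation}
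  \item For every Cauchy Lie algebra and every analytic $g\in G$ there
    is an $r>0$ with $\sum_j|Z_j|(r)<\infty$.
  \item For every holomorphic family $\psi_t$ of volume preserving
    maps near $0\in\CC^3$ with $\psi_0=\id$, the compositions
    $\Fl^{Z_j(t)}\circ\cdots\circ\Fl^{Z_0(t)}$ of its block expansion
    are defined and converge uniformly on a neighbourhood of
    $(0,0)\in\CC\times\CC^3$.
  \end{parts}
\end{maintheorem}

The name refers to the condition of the same form in the theory of
small divisors \cite{brjuno}. It allows blocks as long as
$n_{j+1}\approx\E^{\sqrt{n_j}}$, and it fails for $n_{j+1}=2^{n_j}$.

\begin{remark}[Related work]
  The closest result is the recent theorem of Le Borgne and Marbach
  \cite{leborgne.marbach} that Sussmann's infinite product converges
  locally for analytic vector fields. That is a different expansion,
  with one factor for each element of a Hall basis. Compositions of
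  Lie series are also a standard tool in Hamiltonian perturbation
  theory, and Giorgilli \cite{giorgilli} gives criteria for their
  convergence in terms of bounds on the generating fields. Our
  Corollary~\ref{cor:DragtFinn} is close to this circle of ideas, and
  we claim no priority for it in finite dimensions. Among our tools,
  the recursion for the logarithmic derivative of the remainder is the
  one of \cite{casas.murua.nadinic, arnal.et.al}, the weighted norms
  for vector fields go back to Nagumo \cite{nagumo}, and the
  commutator bound for interactions is well known from Floquet theory
  \cite{kuwahara.mori.saito}.
\end{remark}

We proceed as follows. Section~\ref{sec:Prelim} fixes the formal
expansions and the notation for majorants. Section~\ref{sec:Classical}
contains the central estimate, which says that a conjugation costs
some radius but no norm, and deduces Main
Theorem~\ref{main:Abstract}. Section~\ref{sec:Applications} treats
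vector fields and spin systems. In Section~\ref{sec:Brjuno} we prove
Main Theorem~\ref{main:Brjuno}, where the divergent examples are
infinite compositions of polynomial shears. Some questions which we do
not settle are listed in Section~\ref{sec:Outlook}, and
Appendix~\ref{sec:Appendix} supplies the proofs of the algebraic facts
we use.

\section{Preliminaries}
\label{sec:Prelim}

Throughout, $\g$ is a Cauchy Lie algebra. The \emph{order} of
$x\in\hg$ is the least $n$ with $x_n\ne0$.

\subsection{The Formal Expansions}

Exponentials are taken in the completion of the universal enveloping
algebra of $\g$ with respect to the degree. By the formal BCH formula,
$G=\exp\hg$ is a group, and the exponentials of elements of order at
least $n$ form a normal subgroup $G_n$. A product
$\E^{Z_0}\E^{Z_1}\cdots$ is defined in $G$ whenever the orders of the
$Z_j$ tend to infinity.

\begin{lemma}
  \label{lem:Formal}
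  \leavevmode
  \begin{parts}
  \item For $g,h\in G$ and $x\in\hg$ one has
    \begin{equation}
      \label{eq:DeltaRules}
      \delta(gh)=\delta g+\Ad_g\delta h,
      \qquad
      \delta(\E^x)=\int_0^1\E^{u\ad x}\,\theta x\,du.
    \end{equation}
  \item The map $\delta\colon G\to\hg$ is bijective. If
    $g=\E^x\in G_n$, then $\delta g$ has order at least $n$ and
    $(\delta g)_n=nx_n$.
  \item Every $g\in G$ has a unique block expansion \eqref{eq:Block}.
  \end{parts}
\end{lemma}

The proof is given in Appendix~\ref{sec:Appendix}. For $X,Y\in\g_1$,
the \emph{Zassenhaus exponents} $C_n(X,Y)\in\g_n$ are defined by
$\E^{-Y}\E^{-X}\E^{X+Y}=\E^{C_2}\E^{C_3}\cdots$.

Now let $\g$ be complete and let $A\colon[0,T]\to\g_1$ be piecewise
continuous. The equation $g'(s)=A(s)g(s)$ with $g(0)=1$ is solved in
$G$ degree by degree. Writing $g_A=g(T)$, the \emph{Wilcox exponents}
$W_n\in\g_n$ are defined by $g_A=\E^{W_1}\E^{W_2}\cdots$. For the Fer
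expansion one puts $A_0=A$ and
\begin{equation}
  \label{eq:Fer}
  F_j(s)=\int_0^sA_j(s')\,ds',
  \qquad
  A_{j+1}=\E^{-\ad F_j}A_j-\int_0^1\E^{-u\ad F_j}A_j\,du.
\end{equation}
If $g_j'=A_jg_j$, then $g_{j+1}=\E^{-F_j}g_j$ solves
$g_{j+1}'=A_{j+1}g_{j+1}$. Every term of $A_{j+1}$ contains both $F_j$
and $A_j$, so $A_j$ has order at least $2^j$. Hence
$g_A=\E^{F_0}\E^{F_1}\cdots$ with the \emph{Fer exponents}
$F_j=F_j(T)$.

\subsection{Majorants}

We regard $|x|$ and $\Phi_g$ as power series in a variable $t$ with
non-negative coefficients. We write $a\ll b$ if each coefficient of
$a$ is at most the corresponding one of $b$. For $x\in\hg$ put
$D_x=\theta^{-1}\circ\ad x\circ\theta$. If $x\in\g_m$ and $y\in\g_n$,
then $D_xy=\frac{n}{m+n}[x,y]$. Thus \eqref{eq:Cauchy} gives
\begin{equation}
  \label{eq:Majorant}
  |D_xy|\ll|x|\cdot t\partial_t|y|
  \qquad\text{for all }x,y\in\hg.
\end{equation}
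We also note that for $X_1,\dots,X_n\in\g_1$ one has
\begin{equation}
  \label{eq:Nested}
  \big\|[X_1,[X_2,\dots,[X_{n-1},X_n]\dots]]\big\|
  \le n!\,\|X_1\|\cdots\|X_n\|.
\end{equation}

\begin{example}
  \label{ex:Borderline}
  Let $\omega(n)>0$ for $n\ge2$. Consider the Lie algebra with basis
  $X,Y_1,Y_2,\dots$, where $X$ has degree one, $Y_n$ has degree $n$,
  the $Y_n$ commute, and $[X,Y_n]=\omega(n+1)Y_{n+1}$. We use the
  $\ell^1$-norms and put $Y=Y_1$. Since the $Y_n$ span an abelian
  ideal, one has
  \[
    \log(\E^X\E^Y)=X+\frac{\ad X}{1-\E^{-\ad X}}Y,
    \qquad
    C_n(X,Y)=\frac{(-\ad X)^{n-1}}{n!}Y.
  \]
  For $\omega(n)=n$ this is a Cauchy Lie algebra, realized by
  $X=\partial_x$ and $Y_n=(1-x)^{-n-1}\partial_y$. The BCH term of
  degree $n+1\ge2$ has norm $(n+1)|B_n|$, with the Bernoulli numbers
  $B_n$. So the BCH series has radius of convergence zero. If instead
  $\omega(n)/n\to\infty$, then $\|C_n\|^{1/n}\to\infty$. Hence the
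  factor $m+n$ in \eqref{eq:Cauchy} cannot be replaced by any
  superlinear function of $m+n$ in Main Theorem~\ref{main:Abstract}.
\end{example}

\section{The Convergence of the Classical Expansions}
\label{sec:Classical}

By \eqref{eq:Majorant}, the operator $D_x$ is dominated by a vector
field on the half-line. Its exponential is therefore dominated by a
change of the radius.

\subsection{A Transport Estimate}

\begin{lemma}
  \label{lem:Transport}
  Let $x,y\in\hg$ and $r>0$ with $c=|x|(r)<\infty$. Then
  \[
    |\E^{uD_x}y|(r\E^{-c})\le|y|(r)
    \qquad\text{for }-1\le u\le1.
  \]
\end{lemma}

\begin{proof}
  Put $z=|x|$. Iterating \eqref{eq:Majorant} gives
  $|\E^{uD_x}y|\ll\sum_j\frac{1}{j!}(z\,t\partial_t)^j|y|$. It
  therefore suffices to prove
  \begin{equation}
    \label{eq:LieSeries}
    \sum_{j\ge0}\frac{1}{j!}\big((z\,t\partial_t)^jt^n\big)
    \Big|_{t=r\E^{-c}}\le r^n
  \end{equation}
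  for all $n\ge1$. By monotone convergence we may replace $z$ by a
  truncation, that is, by a polynomial with non-negative coefficients
  and $z(r)\le c$.

  Let $w$ solve $w'=z(w)w$ with $w(0)=r\E^{-c}$. As long as $w\le r$
  we have $0\le(\log w)'\le c$. Hence $w$ exists and is real analytic
  on a neighbourhood of $[0,1]$, and $w(1)\le r$. The terms of
  \eqref{eq:LieSeries} are the Taylor coefficients of $w^n$ at $0$,
  and they are non-negative. By Pringsheim's theorem, a power series
  with non-negative coefficients and finite radius of convergence $R$
  is singular at $R$. So this Taylor series converges at $1$, and its
  sum is $w(1)^n\le r^n$.
\end{proof}

\begin{corollary}
  \label{cor:Product}
  Let $h\in G$ and $x_1,\dots,x_m\in\hg$ with
  $\sigma=\sum_i|x_i|(r)<\infty$. Then
  \[
    \Phi_{\E^{x_1}\cdots\E^{x_m}h}(r\E^{-\sigma})\le\sigma+\Phi_h(r).
  \]
\end{corollary}

\begin{proof}
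  By \eqref{eq:DeltaRules} we have
  \begin{equation}
    \label{eq:OneFactor}
    \theta^{-1}\delta(\E^xh)
    =\int_0^1\E^{uD_x}x\,du+\E^{D_x}\theta^{-1}\delta h.
  \end{equation}
  Lemma~\ref{lem:Transport} now gives the case $m=1$. The general case
  follows by induction, since all majorants are increasing functions
  of the radius.
\end{proof}

\subsection{Factorization Degree by Degree}

Splitting off a homogeneous factor does better than
Corollary~\ref{cor:Product}: the majorant decreases by as much as the
logarithm of the radius does.

\begin{proof}[Proof of Main Theorem~\ref{main:Abstract}, i.)]
  Let $h_n=\E^{C_n}\E^{C_{n+1}}\cdots\in G_n$ and
  $y_n=\theta^{-1}\delta h_n$. By Lemma~\ref{lem:Formal}, the
  component of $y_n$ in degree $n$ is $C_n$. Since $C_n$ is
  homogeneous, $D_{C_n}C_n=0$. So \eqref{eq:OneFactor}, applied to
  $h_{n+1}=\E^{-C_n}h_n$, reads
  \[
    y_{n+1}=\E^{-D_{C_n}}(y_n-C_n).
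  \]
  Define $r_1=r$, $c_n=\|C_n\|r_n^n$ and $r_{n+1}=r_n\E^{-c_n}$.
  Lemma~\ref{lem:Transport} yields
  \[
    |y_{n+1}|(r_{n+1})\le|y_n-C_n|(r_n)=|y_n|(r_n)-c_n.
  \]
  Summing these inequalities, we get
  $\sum_nc_n\le|y_1|(r)=\Phi_g(r)$. It follows that
  $r_n\ge r\E^{-\Phi_g(r)}$ for all $n$. Inserting this into the
  definition of $c_n$ proves the claim.
\end{proof}

\subsection{The Expansions of Zassenhaus, Wilcox and Fer}

\begin{proof}[Proof of Main Theorem~\ref{main:Abstract}, ii.)]
  By homogeneity we may take $L=1$. Put $b=\|Y\|$, so that
  $\|X\|\le1-b$. For $h=\E^{-Y}\E^{-X}\E^{X+Y}$, the rules
  \eqref{eq:DeltaRules} give
  \[
    \delta h=\E^{-\ad Y}\big(\E^{-\ad X}Y-Y\big)
    =\sum_{j\ge0}\sum_{l\ge1}\frac{(-1)^{j+l}}{j!\,l!}
    (\ad Y)^j(\ad X)^lY.
  \]
  From \eqref{eq:Nested} we obtain, for $r<1$,
  \[
    \Phi_h(r)
    \le\sum_{j\ge0}\sum_{l\ge1}\binom{j+l}{l}b^{j+1}(1-b)^lr^{j+l+1}
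    =\frac{br}{1-r}-\frac{br}{1-br}.
  \]
  At $r=\frac12$ the right side equals $b(1-b)/(2-b)$. This is less
  than $\frac15$ because $5b^2-6b+2>0$. As
  $\frac12\E^{-1/5}>\frac25$, the claim follows from part \emph{i.)}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:Abstract}, iii.)]
  Applying $\theta$ to $g'=Ag$ gives $(\delta g)'=A+[A,\delta g]$.
  Hence
  \[
    (\delta g_A)_n
    =\int_{T\ge s_1\ge\dots\ge s_n\ge0}
    [A(s_1),[A(s_2),\dots,A(s_n)]\dots]\,ds_1\cdots ds_n.
  \]
  By \eqref{eq:Nested} its norm is at most $L^n$, so
  $\Phi_{g_A}(r)\le-\log(1-Lr)$ for $Lr<1$. Part \emph{i.)} with
  $r=1/(2L)$ gives the estimate for the $W_n$.

  For the Fer expansion put $a_j(r)=\int_0^T|A_j(s)|(r)\,ds$, which
  bounds $|F_j(s)|(r)$ for every $s$. If $a_j(r)$ is finite, then
  \eqref{eq:Fer} and Lemma~\ref{lem:Transport} show
  \[
    |\theta^{-1}A_{j+1}(s)|\big(r\E^{-a_j(r)}\big)
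    \le2\,|\theta^{-1}A_j(s)|(r)\le2\,|A_j(s)|(r).
  \]
  Let $N=2^{j+1}$ and $\kappa_j=(4N)^{-1/N}$. The function
  $n\mapsto n\kappa_j^n$ decreases for $n\ge N$ and equals $\frac14$
  at $n=N$. Since $A_{j+1}$ has order at least $N$, we get
  \[
    a_{j+1}\big(\kappa_j\,r\,\E^{-a_j(r)}\big)\le\tfrac12a_j(r).
  \]
  Start with $r_0=1/(2L)$ and put
  $r_{j+1}=\kappa_jr_j\E^{-a_j(r_j)}$. Then $a_j(r_j)\le2^{-j-1}$.
  Moreover, $\prod_j\kappa_j=2^{-\sum_{i\ge1}(i+2)/2^i}=\frac1{16}$.
  So $r_j\ge1/(32\E L)\ge1/(90L)$ for all $j$, and the claim follows.
\end{proof}

\section{Vector Fields and Spin Systems}
\label{sec:Applications}

It remains to verify \eqref{eq:Cauchy} in the two situations of Main
Theorem~\ref{main:Applications}, and to pass from estimates on the
exponents to the convergence of the products.

\subsection{Analytic Vector Fields}

We work with holomorphic vector fields. Real analytic ones on
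$\mathbb{R}^d$ are covered locally by complexification. A vector field
acts on holomorphic $E$-valued functions by $Xf=Df\cdot X$, and the
bracket is the commutator $[X,Y]=DY\cdot X-DX\cdot Y$. Let $d(p)$ be
the distance from $p$ to $E\setminus U$. We denote by $\g_n(U)$ the
Banach space of holomorphic maps $X\colon U\to E$ with
\[
  \|X\|_n=\E\cdot\sup_{p\in U}d(p)^{n-1}\|X(p)\|<\infty.
\]

\begin{lemma}
  \label{lem:Nagumo}
  The sum $\g(U)=\bigoplus_n\g_n(U)$ is a complete Cauchy Lie algebra.
\end{lemma}

\begin{proof}
  Let $X\in\g_n(U)$. On the open ball of radius $d(p)/n$ around $p$,
  the field $X$ is bounded by $\|X\|_n\,d(p)^{1-n}$. This is clear for
  $n=1$, and for $n\ge2$ it follows from $(1-1/n)^{1-n}\le\E$.
  Cauchy's estimate gives $\|DX(p)\|\le n\|X\|_n\,d(p)^{-n}$. For
  $Y\in\g_m(U)$ we conclude
  \[
    \|[X,Y](p)\|\le\E^{-1}(m+n)\,\|X\|_n\|Y\|_m\,d(p)^{1-m-n}.
    \qedhere
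  \]
\end{proof}

For $Z=\sum_nZ^{(n)}\in\hg(U)$ with $Z^{(n)}\in\g_n(U)$ we write
$Z(t)=\sum_nt^nZ^{(n)}$. In this way $G$ acts faithfully on formal
power series in $t$ whose coefficients are holomorphic functions on
$U$. If $Z(t)$ converges, then $\E^Zf$ is the Taylor series in $t$ of
$f\circ\Fl^{Z(t)}$. Indeed, the pull-back $f_u$ of $f$ by the flow at
time $u$ satisfies $\partial_uf_u=Z(t)f_u$. Pulling back reverses
compositions, so $\E^Z\E^{Z'}$ corresponds to
$\Fl^{Z'(t)}\circ\Fl^{Z(t)}$.

\begin{lemma}
  \label{lem:Flows}
  Let $g=\E^{Z_0}\E^{Z_1}\cdots$, where the orders of the
  $Z_j\in\hg(U)$ tend to infinity and $\sum_j|Z_j|(\rho)\le1$. For
  $s>0$, the maps
  $\psi_t^{(l)}=\Fl^{Z_l(t)}\circ\cdots\circ\Fl^{Z_0(t)}$ are defined
  on $U_{2s}$ for $|t|\le\rho s$. They converge uniformly to a map
  $\psi_t$, and
  \begin{equation}
    \label{eq:FlowError}
    \sup_{U_{2s}}\|\psi_t-\psi_t^{(l)}\|
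    \le\frac{s}{\E}\sum_{j>l}|Z_j|\big(|t|/s\big).
  \end{equation}
  The limit is continuous for $|t|\le\rho s$ and holomorphic for
  $|t|<\rho s$, with Taylor series $g\,\id$.
\end{lemma}

\begin{proof}
  On $U_s$ the field $Z_j(t)$ is bounded by
  $\frac{s}{\E}|Z_j|(|t|/s)$, and these bounds add up to less than
  $s$. A point of $U_{2s}$ which follows the successive flows
  therefore stays in $U_s$, and the $j$-th flow moves it by at most
  the $j$-th bound. This proves the convergence and
  \eqref{eq:FlowError}. Flows depend holomorphically on parameters,
  and each Taylor coefficient of $\psi_t^{(l)}$ agrees with that of
  $g\,\id$ for large $l$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:Applications}, i.)]
  We have $\|X\|_1+\|Y\|_1\le\E M$, and $\rho=1/(7M)$ is smaller than
  $2/(5\E M)$. So Main Theorem~\ref{main:Abstract} gives
  $\sum_{n\ge2}\|C_n\|_n\rho^n\le\frac15$. Since
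  $\frac{\E}{7}+\frac15<1$, Lemma~\ref{lem:Flows} applies to the
  exponents $X,Y,C_2,C_3,\dots$. The error is at most
  $\frac{s}{5\E}(|t|/\tau)^{N+1}$, and $5\E>13$. The map
  $\Fl^{t(X+Y)}$ is holomorphic on $U_{2s}$ for $|t|<s/M$, and it has
  the same Taylor series $\E^{X+Y}\id$ as the limit. Hence the two
  coincide.
\end{proof}

\begin{corollary}
  Let $A\colon[0,T]\to\g_1(U)$ be piecewise continuous, and put
  $M=\int_0^T\sup_U\|A(u)\|\,du$. The time-$T$ map of
  $\dot p=A(u)(p)$ is the uniform limit on $U_{2s}$ of the composed
  flows of the Wilcox exponents of $u\mapsto A(T-u)$ if $M\le s/11$.
  The same holds for the Fer exponents if $M\le s/250$.
\end{corollary}

\begin{proof}
  The time-$T$ map of $tA$ is holomorphic on $U_{2s}$ for $|t|M<s$.
  The pull-back by the flow satisfies $g'=gA$ with $g(0)=1$, and the
  value of this solution at $T$ is $g_{A(T-\,\cdot\,)}$. Now argue as
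  above, using Main Theorem~\ref{main:Abstract} with $L=\E M$ and the
  inequalities $4\E<11$ and $90\E<250$, and put $t=1$.
\end{proof}

Next let $\psi_t(p)$ be any holomorphic map from a neighbourhood of
$(0,p_0)\in\CC\times E$ to $E$ with $\psi_0=\id$.

\begin{proposition}
  \label{prop:Families}
  For a small ball $U$ around $p_0$, the Taylor series of the
  pull-back by $\psi_t$ is the action of an analytic element
  $g\in\exp\hg(U)$. If a block expansion of $g$ satisfies
  $\sum_j|Z_j|(r)<\infty$ for some $r>0$, then
  $\Fl^{Z_j(t)}\circ\cdots\circ\Fl^{Z_0(t)}$ converges to $\psi_t$
  uniformly near $(0,p_0)$.
\end{proposition}

\begin{proof}
  The vector field $V(t)=t\,(D\psi_t)^{-1}\partial_t\psi_t$ is
  holomorphic and bounded for $|t|<\varepsilon$ on a small ball $U$.
  By Cauchy's estimate in $t$, it defines $V\in\hg(U)$ with
  $|V|(r)<\infty$ for small $r$. Let $g$ be the element with
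  $\delta g=V$, which is analytic. The action of $g$ and the Taylor
  series of $\psi_t^*$ both solve $t\partial_t\Psi=V(t)\Psi$ with
  constant term the identity, so they are equal. For the second
  statement, choose $\rho\le r$ with $\sum_j|Z_j|(\rho)\le1$ and apply
  Lemma~\ref{lem:Flows} with a small $s$.
\end{proof}

By the block expansion of $\psi_t$ we mean that of $g$.

\begin{corollary}[Dragt-Finn factorization]
  \label{cor:DragtFinn}
  Let $F$ be a holomorphic germ at $0\in E$ with $F(0)=0$ and
  $DF(0)=\id$. There are homogeneous polynomial vector fields $C_n$ of
  degree $n+1$ such that $\Fl^{C_N}\circ\cdots\circ\Fl^{C_1}$
  converges to $F$ uniformly near $0$. If $E=\CC^{2d}$ and $F$ is
  symplectic, then the $C_n$ are Hamiltonian.
\end{corollary}

\begin{proof}
  Take $\psi_t(p)=F(tp)/t$. The coefficient of $t^n$ in $V(t)$ is
  homogeneous of degree $n+1$, and it is Hamiltonian in the symplectic
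  case. The $C_n$ are Lie polynomials in these coefficients and
  inherit both properties. Main Theorem~\ref{main:Abstract} and
  Proposition~\ref{prop:Families} give convergence for some $t\ne0$.
  Now use $\Fl^{t^nC_n}(p)=\Fl^{C_n}(tp)/t$.
\end{proof}

\subsection{Quantum Spin Systems}
\label{subsec:Spins}

Let $\Lambda$ be a finite set of spins, each with a finite-dimensional
Hilbert space. An \emph{interaction} is a family $H=(H_S)$ of
operators, indexed by the non-empty sets $S\subseteq\Lambda$, where
$H_S$ acts only on the spins in $S$. It is \emph{$k$-body} if $H_S=0$
for $|S|>k$. Its Hamiltonian and its strength are
\[
  \underline H=\sum_SH_S,
  \qquad
  |H|_{\mathrm{loc}}=\max_{i\in\Lambda}\sum_{S\ni i}\|H_S\|.
\]
We assume no geometry on $\Lambda$ and no self-adjointness. The
interactions form an associative algebra under
$(HK)_S=\sum_{S_1\cup S_2=S}H_{S_1}K_{S_2}$, and
$H\mapsto\underline H$ is a homomorphism. We use the commutator of
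this algebra.

\begin{lemma}
  \label{lem:Spins}
  Let $\g_n$ be the space of $nk$-body interactions with the norm
  $2k\,|\cdot|_{\mathrm{loc}}$. Then $\bigoplus_n\g_n$ is a complete
  Cauchy Lie algebra.
\end{lemma}

\begin{proof}
  Let $H\in\g_m$, $K\in\g_n$ and $i\in\Lambda$. The commutator
  $[H_{S_1},K_{S_2}]$ vanishes unless $S_1$ meets $S_2$. The pairs
  with $i\in S_1$ therefore contribute at most
  \[
    2\sum_{S_1\ni i}\|H_{S_1}\|\,|S_1|\,|K|_{\mathrm{loc}}
    \le2mk\,|H|_{\mathrm{loc}}|K|_{\mathrm{loc}}
  \]
  to $\sum_{S\ni i}\|[H,K]_S\|$. The pairs with $i\in S_2$ give the
  same bound with $n$ in place of $m$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:Applications}, ii.)]
  Main Theorem~\ref{main:Abstract} with $L=2kJ$ gives
  \begin{equation}
    \label{eq:SpinBound}
    \sum_{n\ge2}|C_n(X,Y)|_{\mathrm{loc}}\,(5kJ)^{-n}\le\frac{1}{10k}.
  \end{equation}
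  We have $C_n(\underline X,\underline Y)=\underline{C_n(X,Y)}$ and
  $\|\underline H\|\le|\Lambda|\,|H|_{\mathrm{loc}}$. So the product
  \eqref{eq:Zassenhaus} converges uniformly for $|t|\le1/(5kJ)$. The
  limit is holomorphic in the open disc and has the Taylor series of
  $\E^{t(\underline X+\underline Y)}$, so the two are equal.
\end{proof}

In the same way, the Wilcox and Fer expansions of a time-dependent
$k$-body interaction converge if $\int|A(s)|_{\mathrm{loc}}\,ds$ is at
most $1/(8k)$ and $1/(180k)$, respectively. For unitary dynamics, even
the error on local observables does not depend on $\Lambda$:

\begin{corollary}
  Assume in addition that $\underline X$ and $\underline Y$ are
  skew-adjoint and that $t$ is real. Let
  $P=\E^{t(\underline X+\underline Y)}$, and let $P_N$ be the product
  \eqref{eq:Zassenhaus} up to degree $N$. If $O$ acts only on the
  spins in $S$, then
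  \[
    \|POP^*-P_NOP_N^*\|\le\frac{|S|\,\|O\|}{5k}\,(5kJ|t|)^{N+1}.
  \]
\end{corollary}

\begin{proof}
  All factors are unitary. Hence
  \[
    \|P_nOP_n^*-P_{n-1}OP_{n-1}^*\|
    \le|t|^n\,\|[\underline{C_n},O]\|
    \le2|S|\,\|O\|\,|t|^n|C_n|_{\mathrm{loc}}.
  \]
  Sum over $n>N$ and use \eqref{eq:SpinBound}.
\end{proof}

\section{The Brjuno Condition}
\label{sec:Brjuno}

We turn to Main Theorem~\ref{main:Brjuno}. By
Proposition~\ref{prop:Families}, statement \emph{ii.)} implies
\emph{iii.)}. The other two implications are
Propositions~\ref{prop:Sufficient} and~\ref{prop:Necessary}.

\subsection{Convergence of Block Expansions}

If one discards all degrees from $N'$ on, the bracket becomes bounded
with constant $N'$. This controls finitely many blocks at once.

\begin{lemma}
  \label{lem:Truncated}
  Let $h=\E^{x_1}\cdots\E^{x_m}h'$ with $h'\in G_{N'}$. Assume that
  the $x_l\in\g$ involve pairwise disjoint sets of degrees, all less
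  than $N'$. If $\Phi_h(r)\le1/(8N')$, then
  $\sum_l|x_l|(r)\le1/(4N')$.
\end{lemma}

\begin{proof}
  Put $z=\sum_l|x_l|=|\sum_lx_l|$, a polynomial of degree less than
  $N'$. By \eqref{eq:OneFactor}, in degrees less than $N'$ we have
  \[
    \theta^{-1}\delta h
    =\sum_l\E^{D_{x_1}}\cdots\E^{D_{x_{l-1}}}
    \int_0^1\E^{uD_{x_l}}x_l\,du.
  \]
  In these degrees \eqref{eq:Majorant} gives $|D_xy|\ll N'|x|\,|y|$.
  We separate the term $\sum_lx_l$ from the terms which contain at
  least one operator $D_{x_i}$, and obtain
  \[
    z\ll\Phi_h+(\E^{N'z}-1)z.
  \]
  Let $0\le t\le r$ with $N'z(t)\le\frac13$. Since
  $\E^{1/3}-1<\frac12$, it follows that $z(t)\le2\Phi_h(t)$, and so
  $N'z(t)\le\frac14$. As $z$ is continuous and $z(0)=0$, the bound
  $N'z\le\frac14$ holds on all of $[0,r]$.
\end{proof}

\begin{proposition}
  \label{prop:Sufficient}
  If \eqref{eq:Brjuno} holds and $g$ is analytic, then
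  $\sum_j|Z_j|(r)<\infty$ for some $r>0$.
\end{proposition}

\begin{proof}
  We first merge short blocks. Let $N_0=1$, and let $N_{i+1}$ be the
  least $n_j$ with $n_j\ge2N_i$. Then $N_i\ge2^i$. If
  $N_{i+1}=n_{j+1}$, then $N_i\le n_j<2N_i$, and therefore
  \[
    \frac{\log N_{i+1}}{N_i}
    \le\frac{\log(2N_i)}{N_i}+\frac{2}{n_j}\log\frac{n_{j+1}}{n_j}.
  \]
  Different $i$ give different $j$, so
  \begin{equation}
    \label{eq:Merged}
    \sum_i\frac{\log N_{i+1}}{N_i}<\infty.
  \end{equation}

  Let $h_i\in G_{N_i}$ be the product of the factors $\E^{Z_j}$ with
  $n_j\ge N_i$. Let $z_i$ be the sum of the $|Z_j|$ with
  $N_i\le n_j<N_{i+1}$. Choose $r_0>0$ with $\Phi_g(r_0)\le1/(8N_1)$,
  and define
  \[
    r_{i+1}=r_i\,\E^{-1/(4N_{i+1})}\,(8N_{i+2})^{-1/N_{i+1}}.
  \]
  We claim that $\Phi_{h_i}(r_i)\le1/(8N_{i+1})$ for all $i$. If this
  holds for some $i$, then Lemma~\ref{lem:Truncated} gives
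  $z_i(r_i)\le1/(4N_{i+1})$. The element $h_{i+1}$ arises from $h_i$
  by left multiplication with the corresponding factors $\E^{-Z_j}$.
  So Corollary~\ref{cor:Product} yields
  \[
    \Phi_{h_{i+1}}\big(r_i\,\E^{-1/(4N_{i+1})}\big)
    \le\frac{3}{8N_{i+1}}\le1.
  \]
  The series $\Phi_{h_{i+1}}$ has order at least $N_{i+1}$. The last
  factor in the definition of $r_{i+1}$ thus reduces this bound to
  $1/(8N_{i+2})$, which proves the claim.

  By \eqref{eq:Merged}, the $r_i$ decrease to a limit $r>0$. For this
  $r$ we have $\sum_j|Z_j|(r)\le\sum_i1/(4N_{i+1})\le\frac14$.
\end{proof}

\subsection{A Divergent Block Expansion}

Assume now that \eqref{eq:Brjuno} fails. We begin by selecting the
blocks which are responsible.

\begin{lemma}
  \label{lem:Selection}
  There is a subsequence of blocks $[N_i,N_i')$, $i\ge1$, with
  \[
    N_1\ge144,\quad
    \log\frac{N_i'}{N_i}\ge\sqrt{N_i},\quad
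    N_{i+1}\ge(N_i')^2,\quad
    \sum_i\frac{1}{N_i}\log\frac{N_i'}{N_i}=\infty.
  \]
\end{lemma}

\begin{proof}
  Call a block $[N,N')$ long if $\log(N'/N)\ge\sqrt N$. A block with
  $N'\le2N$ contributes at most $(N'-N)/N^2\le\sum_{N\le n<N'}4/n^2$
  to \eqref{eq:Brjuno}. A block with $N'>2N$ which is not long
  contributes at most $N^{-1/2}$, and the left ends of such blocks
  grow at least geometrically. So the sum over the long blocks
  diverges. It still diverges along one of the two subsequences formed
  by every second long block, and we may discard finitely many terms.
  A long block has $N'\ge N\E^{\sqrt N}\ge N^2$. Applied to the long
  block skipped after $[N_i,N_i')$, this gives $N_{i+1}\ge(N_i')^2$.
\end{proof}

We use polynomial vector fields on $\CC^3$ with coordinates $x,y,z$,
and the degree in $\g$ is indicated by the power of $t$. The next
lemma shows that a long block turns a translation into a much larger
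one.

\begin{lemma}
  \label{lem:Amplify}
  Fix $i$ and write $N=N_i$, $N'=N_i'$, $N''=N_{i+1}$ and $m=N'-1$.
  Let $\nu\in[N,2N)$ be an integer, put $K=\lfloor m/\nu\rfloor$, and
  let $a$ be real with $|a|\ge1$. Then there are a monomial
  $f=x^uy^v$, an integer $\nu'\in[N'',2N'')$ and a real number $a'$
  such that
  \begin{equation}
    \label{eq:Amplify}
    \E^{at^\nu\partial_x}\,\E^{t^\nu x^{K-1}\partial_y}\,
    \E^{t^mf\partial_z}
    =\E^{Z}\,\E^{R\,\partial_z}\,\E^{a't^{\nu'}\partial_z}.
  \end{equation}
  Here $Z$ has degrees in $[N,N')$, and $R$ is a polynomial in $t,x,y$
  whose $t$-degrees lie in $[N',N'')$. Moreover,
  \begin{equation}
    \label{eq:Growth}
    \frac{\log|a'|}{\nu'}
    \ge q_i\Big(\frac{\log|a|}{\nu}+\frac{1}{4N}\log\frac{N'}{N}\Big),
    \qquad
    q_i=\Big(1-\frac{3}{N'}\Big)\Big(1-\frac{4N}{N'}\Big).
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{The choice of $f$.} Since $N'/N\ge\E^{12}$, we have
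  $K\ge N'/(4N)>70$. Let $w$ be the least integer such that
  $\nu'=m+w\nu$ is at least $N''$. Write $w=u+Kv$ with $v$ even and
  $0\le u<2K$. Then $\nu'-\nu<N''\le\nu'<2N''$. From $m+u\nu<3N'$ and
  $\nu'\ge(N')^2$ we get
  \begin{equation}
    \label{eq:Share}
    Kv\nu\ge\nu'-3N'\ge(1-3/N')\,\nu'.
  \end{equation}
  In particular $v\ge2$.

  \emph{The factorization.} Let $B_n(\cdot)$ be the Bernoulli
  polynomials, so that $\int_\xi^{\xi+1}B_n(s)\,ds=\xi^n$. With
  $\alpha=at^\nu$ we put
  \[
    Q=\alpha\,\partial_x
    +t^\nu\alpha^{K-1}B_{K-1}(1+x/\alpha)\,\partial_y,
    \qquad
    Z=Q+t^mf\,\partial_z.
  \]
  The field $Q$ is polynomial, with $t$-degrees between $\nu$ and
  $K\nu\le m$. So $Z$ has degrees in $[N,N')$. Let $\varphi_s$ be the
  flow of $Q$ in the $(x,y)$-plane. Then
  $\varphi_1(x,y)=(x+\alpha,\,y+t^\nu(x+\alpha)^{K-1})$, which means
  that $\E^Q$ is the product of the first two factors in
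  \eqref{eq:Amplify}.

  Follow successively the time-one flows of $-Z$, of $Q$ and of
  $t^mf\partial_z$. The coordinates $x,y$ return to their initial
  values, and $z$ increases by
  \[
    H=t^m\Big(f-\int_0^1f\circ\varphi_{-s}\,ds\Big).
  \]
  Thus the left side of \eqref{eq:Amplify} is $\E^Z\E^{H\partial_z}$.
  Since $\varphi_s=\id+O(t^\nu)$, the polynomial $H$ is divisible by
  $t^{N'}$. Give $t,x,y$ the weights $1,\nu,K\nu$. The two components
  of $\varphi_s$ are homogeneous of weights $\nu$ and $K\nu$, so $H$
  is homogeneous of weight $\nu'$. Hence $H=a't^{\nu'}+R$, where every
  term of $R$ contains $x$ or $y$ and has $t$-degree at most
  $\nu'-\nu<N''$. The fields $R\,\partial_z$ and $\partial_z$ commute,
  and \eqref{eq:Amplify} follows.

  \emph{The size of $a'$.} For $t=1$ we have
  \[
    \varphi_{-s}(0,0)=\big(-sa,\ a^{K-1}\beta(s)\big),
    \qquad
    \beta(s)=\frac{B_K(1-s)-B_K(1)}{K}.
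  \]
  As $v$ is even, no cancellation occurs and
  \[
    |a'|=|a|^{u+(K-1)v}\int_0^1s^u|\beta(s)|^v\,ds.
  \]
  Recall that $B_K(1-s)=(-1)^KB_K(s)$, and that $B_K(1)=0$ for odd
  $K\ge3$. So $|\beta|$ is symmetric about $\frac12$. Recall also that
  the first Fourier coefficient of $B_K$ on $[0,1]$ has modulus
  $K!/(2\pi)^K$. Restricting to $s\ge\frac12$ and using Jensen's
  inequality, we find
  \[
    \int_0^1s^u|\beta|^v
    \ge2^{-u-1}\Big(\int_0^1|\beta|\Big)^v
    \ge2^{-Kv}\Big(\frac{(K-1)!}{(2\pi)^K}\Big)^v
    \ge\Big(\frac{K}{70}\Big)^{Kv}.
  \]
  Here we used $u+1\le2K\le Kv$, then $(K-1)!\ge(K/(2\E))^K$ and
  $8\pi\E<70$. Therefore
  \[
    \frac{\log|a'|}{\nu'}
    \ge\frac{Kv\nu}{\nu'}
    \Big(\Big(1-\frac1K\Big)\frac{\log|a|}{\nu}
    +\frac{\log(K/70)}{\nu}\Big).
  \]
  Finally, $\log(K/70)\ge\log(N'/N)-6\ge\frac12\log(N'/N)$ and
  $\nu<2N$. Together with \eqref{eq:Share} and $K\ge N'/(4N)$ this
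  gives \eqref{eq:Growth}.
\end{proof}

\begin{proposition}
  \label{prop:Necessary}
  If \eqref{eq:Brjuno} fails, then statement iii.) of Main
  Theorem~\ref{main:Brjuno} fails.
\end{proposition}

\begin{proof}
  Start with $\nu_1=N_1$, $a_1=1$ and $T_1=\E^{t^{\nu_1}\partial_x}$.
  We apply Lemma~\ref{lem:Amplify} repeatedly. After each step we
  permute the coordinates cyclically, so that the new translation
  takes the role of the old one. The hypothesis $|a_i|\ge1$ is
  preserved by \eqref{eq:Growth}. We obtain translations $T_i$ by
  $a_it^{\nu_i}$ along a coordinate axis, and shears $S_i,S_i'$, such
  that
  \begin{equation}
    \label{eq:Step}
    T_iS_iS_i'=\E^{Z^{[i]}}\,R_i\,T_{i+1}.
  \end{equation}
  Here $Z^{[i]}$ has degrees in $[N_i,N_i')$. The element $R_i$ is the
  exponential of a sum of commuting homogeneous fields with degrees in
  $[N_i',N_{i+1})$. We put
  \[
    g=T_1\,S_1S_1'\,S_2S_2'\cdots.
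  \]

  Each factor of $g$ adds to one coordinate a power of $t$ times a
  monomial in the other two, with coefficient one. Each power of $t$
  occurs at most twice. Let $|t|\le\frac18$. While a point stays in
  the unit polydisc, its total displacement in the maximum norm is at
  most $2\sum_{n\ge1}8^{-n}<\frac12$. So the compositions converge
  uniformly on the polydisc of radius $\frac12$. The limit $\psi_t$ is
  a holomorphic family of volume preserving maps with $\psi_0=\id$. It
  is bounded by $1$, and its Taylor series is $g\,\id$.

  Every $R_i$ splits into one exponential for each block between
  $N_i'$ and $N_{i+1}$. By \eqref{eq:Step} and the uniqueness of the
  block expansion, we therefore have
  \[
    g=p_i\,T_iS_iS_i'\,S_{i+1}S_{i+1}'\cdots,
  \]
  where $p_i$ is the partial product of the block expansion over all
  degrees below $N_i$. The factors after $T_iS_i$ lie in
  $G_{\nu_i+1}$, and the generator of $S_i$ vanishes at the origin.
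  Hence the coefficients of $t^{\nu_i}$ in $\psi_t(0)$ and in
  $(p_i\,\id)(0)$ differ by $a_i$ times a coordinate vector. By
  Cauchy's estimate, the first coefficient has norm at most
  $8^{\nu_i}$. So the second has norm at least $|a_i|-8^{\nu_i}$.

  Since $N_i'/N_i\ge\E^{\sqrt{N_i}}$, the product $q=\prod_iq_i$ is
  positive. By \eqref{eq:Growth} and Lemma~\ref{lem:Selection},
  \[
    \frac{\log|a_i|}{\nu_i}
    \ge\frac q4\sum_{l<i}\frac{1}{N_l}\log\frac{N_l'}{N_l}
    \longrightarrow\infty.
  \]
  If the partial compositions converged uniformly near $(0,0)$, then
  for large $i$ the functions $(p_i\,\id)(0)$ would be uniformly
  bounded on some disc $|t|\le\varepsilon$. Their coefficients of
  $t^{\nu_i}$ would be $O(\varepsilon^{-\nu_i})$. This contradicts
  $|a_i|^{1/\nu_i}\to\infty$.
\end{proof}

This completes the proof of Main Theorem~\ref{main:Brjuno}.

\section{Outlook and Open Questions}
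\label{sec:Outlook}

The growth rate in \eqref{eq:Cauchy} and the condition
\eqref{eq:Brjuno} are sharp. We make no such claim for the numerical
constants, and for general elements of a Banach algebra the domain
found in \cite{casas.murua.nadinic} is larger than ours.

\begin{question}
  What are the largest radii of convergence in Main
  Theorem~\ref{main:Abstract}? In particular, is $1/(4L)$ optimal for
  the Wilcox expansion in the class of all Cauchy Lie algebras?
\end{question}

Our divergent example needs a third coordinate in order to keep the
remainder abelian while it passes through the short blocks.

\begin{question}
  Is the Brjuno condition necessary already for families of maps in
  one complex variable?
\end{question}

Finally, our results do not cover Schr\"odinger operators. Brackets of
second-order differential operators have higher order in general, and
their exponentials need not act on the spaces of holomorphic functions
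used here. For these operators we refer to the finite-order results of
\cite{bergold.iserles.kropielnicka}.

\appendix

\section{Proof of Lemma~\ref{lem:Formal}}
\label{sec:Appendix}

The three statements are standard and do not involve the norms.

The map $\theta$ extends to a derivation of the completed enveloping
algebra. The Leibniz rule gives the first formula in
\eqref{eq:DeltaRules}. Expanding both sides in powers of $x$ shows
\[
  \theta(\E^x)=\int_0^1\E^{ux}(\theta x)\,\E^{(1-u)x}\,du,
\]
which gives the second formula. In each degree, the integrand is a
polynomial in $u$.

By that formula, $(\delta\E^x)_n$ is $nx_n$ plus a Lie polynomial in
$x_1,\dots,x_{n-1}$. So the equation $\delta\E^x=y$ has a unique
solution $x$, found by recursion on $n$. If $x$ has order at least
$n$, the Lie polynomials vanish up to degree $n$. This proves the
second part.

For the third part, put $h_0=g$. Given $h_j\in G_{n_j}$, let $Z_j$ be
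the part of $\log h_j$ in degrees less than $n_{j+1}$. The elements of
order at least $n_{j+1}$ form an ideal of $\hg$. By the BCH formula,
$h_{j+1}=\E^{-Z_j}h_j$ therefore lies in $G_{n_{j+1}}$. This produces
an expansion \eqref{eq:Block}. Conversely, in any such expansion the
logarithm of $\E^{Z_j}\E^{Z_{j+1}}\cdots$ agrees with $Z_j$ in degrees
less than $n_{j+1}$. So the exponents are determined one after the
other. \qed

\begin{thebibliography}{99}
\small

\bibitem{arnal.et.al}
A.~Arnal, F.~Casas, C.~Chiralt, J.~A.~Oteo:
\emph{A unifying framework for perturbative exponential
factorizations}. Mathematics \textbf{9} (2021), 637. arXiv:2401.12952.

\bibitem{arnal.casas.ruiz}
A.~Arnal, F.~Casas, J.~L.~Ruiz-Benito:
\emph{Error bounds for the truncated Baker--Campbell--Hausdorff and
Zassenhaus formulas in unitary problems}. arXiv:2607.07692 (2026).

\bibitem{bagnasacco.giovannetti}
L.~Bagnasacco, V.~Giovannetti:
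\emph{Improved convergence radius of the Fer expansion for Hermitian
generators}. arXiv:2609.28302 (2026).

\bibitem{bayen}
F.~Bayen: \emph{On the convergence of the Zassenhaus formula}.
Lett. Math. Phys. \textbf{3} (1979), 161--167.

\bibitem{beauchard.leborgne.marbach}
K.~Beauchard, J.~Le~Borgne, F.~Marbach:
\emph{On expansions for nonlinear systems, error estimates and
convergence issues}. C. R. Math. \textbf{361} (2023), 97--189.
arXiv:2012.15653.

\bibitem{bergold.iserles.kropielnicka}
P.~Bergold, A.~Iserles, K.~Kropielnicka:
\emph{Symmetric Zassenhaus splittings for bounded and unbounded
operators}. arXiv:2611.09571 (2026).

\bibitem{brjuno}
A.~D.~Brjuno: \emph{Analytical form of differential equations}.
Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288.

\bibitem{casas.murua.nadinic}
F.~Casas, A.~Murua, M.~Nadinic:
\emph{Efficient computation of the Zassenhaus formula}.
Comput. Phys. Commun. \textbf{183} (2012), 2386--2391.

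\bibitem{dragt.finn}
A.~J.~Dragt, J.~M.~Finn:
\emph{Lie series and invariant functions for analytic symplectic
maps}. J. Math. Phys. \textbf{17} (1976), 2215--2227.

\bibitem{fer}
F.~Fer: \emph{R\'esolution de l'\'equation matricielle $dU/dt=pU$ par
produit infini d'exponentielles matricielles}.
Acad. Roy. Belg. Bull. Cl. Sci. \textbf{44} (1958), 818--829.

\bibitem{giorgilli}
A.~Giorgilli: \emph{On the representation of maps by Lie transforms}.
Rend. Ist. Lombardo Accad. Sci. Lett. \textbf{146} (2012), 251--277.

\bibitem{kuwahara.mori.saito}
T.~Kuwahara, T.~Mori, K.~Saito:
\emph{Floquet--Magnus theory and generic transient dynamics in
periodically driven many-body quantum systems}.
Ann. Phys. \textbf{367} (2016), 96--124.

\bibitem{leborgne.marbach}
J.~Le~Borgne, F.~Marbach:
\emph{Local convergence of Sussmann's infinite product for analytic
vector fields}. arXiv:2606.14500 (2026).

\bibitem{magnus}
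W.~Magnus: \emph{On the exponential solution of differential equations
for a linear operator}.
Comm. Pure Appl. Math. \textbf{7} (1954), 649--673.

\bibitem{nagumo}
M.~Nagumo: \emph{\"Uber das Anfangswertproblem partieller
Differentialgleichungen}. Japan. J. Math. \textbf{18} (1942), 41--47.

\bibitem{suzuki}
M.~Suzuki: \emph{On the convergence of exponential operators -- the
Zassenhaus formula, BCH formula and systematic approximants}.
Commun. Math. Phys. \textbf{57} (1977), 193--200.

\bibitem{wilcox}
R.~M.~Wilcox: \emph{Exponential operators and parameter
differentiation in quantum physics}.
J. Math. Phys. \textbf{8} (1967), 962--982.

\end{thebibliography}

\end{document}
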